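\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\nmax}{n_{\mathrm{max}}}
\begin{document}

\title{Magnetization steps from clusters of all sizes in a diluted
Heisenberg antiferromagnet on the square lattice:
Dense spectra and apparent saturation in two-exchange models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spectra of magnetization steps (MST's) in the diluted $J_1$-$J_2$ and
$J_1$-$J_3$ models have so far been obtained from clusters of at most five
spins. Here the restriction on the size is removed, at zero temperature.
For half-integer spin $S$ the spectral lines are proved to be dense in the
whole field range below the first step of the $J_1$ pairs, at every
concentration and every ratio $\eps$ of the two exchange constants.
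The gap found in truncated spectra of ``lopsided'' models therefore contains
no line-free interval. The plateau of apparent saturation nevertheless
survives as $\eps\to0$, for every $S$, with an error bounded by a power of
$\eps$. In the same limit each line of the parent $J_1$ model becomes a fine
structure with the same total intensity and with exponentially small tails.
These two results hold up to the percolation concentration of the parent
model, even where the two-exchange model has an infinite cluster.
The proofs rest on two properties of unfrustrated clusters of any size $n$.
The energy gap equals the Zeeman distance to the nearest MST, and the first
MST of a $J_1$ cluster is at a reduced field of at least $(100S)^{-n}$.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Shapira and Bindilatti developed the theory of magnetization steps (MST's) on
the diluted square lattice in three papers. The first\cite{I} treated the
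nearest-neighbor, or $J_1$, model. The second\cite{II} (hereafter II) added a
weaker exchange constant $J^{(2)}$, equal to $J_2$ or $J_3$. It enumerated the
cluster types with up to $\nmax=5$ spins and computed their MST spectrum for
$S=5/2$. When the ratio $\eps=J^{(2)}/J_1$ is small, the computed spectra show
a gap, a plateau of apparent saturation, and a fine structure (FS). Models
with such spectra were called lopsided. It was noted in II that these features
were suggested by the simulations, and not proved.

The third paper\cite{III} (hereafter III) supported the features by further
simulations and by physical arguments. It found a line-free gap for
$\eps<0.200$, $0.133$, $0.0450$ and $0.0364$ when $\nmax=2$, 3, 4 and 5,
respectively. What remains of this picture when all cluster sizes are kept
was left open. The omitted clusters can be numerous: at the concentration
$x=0.20$ they contain about 40\% of the spins.\cite{II}

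The present paper treats the untruncated spectrum. For half-integer $S$ the
gap is densely filled with lines (Theorem~\ref{t:dense}). The plateau and the
FS, on the other hand, are properties of the full model
(Theorems~\ref{t:compare} and \ref{t:lopsided}). They are established for all
$x$ below the percolation concentration $x_c^{(1)}\simeq0.593$ of the $J_1$
model. The cluster sum of II, even if it could be completed, accounts for all
the spins only up to $x\simeq0.407$ in the $J_1$-$J_2$ model, and up to
$x\simeq0.337$ in the $J_1$-$J_3$ model.

The closest earlier work on the methods is recent. Jiang\cite{Jiang} and
Wei\cite{Wei} used Lorentzian and stable polynomials to prove that, for a
class of spin-$1/2$ models, the lowest energy is convex in the magnetization.
Energy gaps were derived from Lee-Yang properties by Rayudu and
Takahashi\cite{RT} and by Bravyi \emph{et al.}\cite{BGLW} For an
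antiferromagnet their bounds are proportional to a staggered field, which is
absent here. To my knowledge the two bounds needed in a uniform field,
Eq.~(\ref{e:first}) and the right-hand inequality in Eq.~(\ref{e:neutral}),
are new.

The assumptions are those of II, specialized to the temperature of its
computed spectra: 1) $T=0$. 2) Each site of the square lattice is occupied
independently, with probability $x=1-q$, where $0<x<1$. 3) Every magnetic ion
has the same spin $S$. 4) Both exchange constants are isotropic and
antiferromagnetic. No numerical calculation is used.

Section~\ref{s:model} defines the untruncated magnetization curve.
Section~\ref{s:one} states three results on clusters, whose proofs are given in
the Appendices. Section~\ref{s:dense} locates the spectral lines, and
Sec.~\ref{s:lop} treats the lopsided models.

\section{\label{s:model}THE MAGNETIZATION CURVE}

\subsection{Hamiltonian and reduced fields}

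In units of $|J_1|$ the Hamiltonian is $H-bM$, where $M=\sum_iS_i^z$ and
\begin{equation}
H=2\sum_{J_1\ \mathrm{bonds}}\Sv_i\cdot\Sv_j
 +2\eps\sum_{\mathrm{weak\ bonds}}\Sv_i\cdot\Sv_j .
\end{equation}
Here $b=g\mu_{\mathrm B}B/|J_1|$ is the primary reduced field, called $b_1$ in
II. The secondary reduced field is $b/\eps$. A spin has at most four bonds of
each kind. After a constant is added, a bond of strength $J$ has the norm
\begin{equation}
\|2J\,\Sv_i\cdot\Sv_j+JS\|=J\Gamma,\qquad \Gamma=S(2S+1).
\label{e:norm}
\end{equation}
The abbreviation $K=128\,\Gamma$ is used throughout.

\subsection{The untruncated curve}

Let $e(b,\eps)$ be the mean ground-state energy per spin in the limit of a
large square. The limit exists because dividing a square into smaller squares
changes the energy only by boundary terms. As a limit of averaged minima of
linear functions, $e$ is jointly concave in $(b,\eps)$. The reduced
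magnetization is the right derivative
\begin{equation}
m(b)=-S^{-1}\,\partial e/\partial b .
\end{equation}
Except at countably many fields, it is the limit of the mean reduced
magnetization of finite squares. Below the percolation concentration it is
the complete cluster sum of II.

A ``line'' is a field at which the ground-state value of $M$ jumps in some
finite cluster. A cluster of $n$ spins has a perimeter of at most $8n$, so its
population per spin is at least $x^{n-1}q^{8n}$. In no cluster does $M$
decrease with $b$. Hence, for any $x$, a line from a cluster of size $n$
produces a jump
\begin{equation}
\Delta m\ge S^{-1}(xq^8)^n .
\label{e:jump}
\end{equation}

\subsection{The parent model}

Setting $\eps=0$ gives the parent $J_1$ model. Its clusters will be called
$J_1$ clusters, also when weak bonds are attached to them. For $x<x_c^{(1)}$
they are all finite. The probability that a spin belongs to a $J_1$ cluster of
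more than $N$ spins then obeys\cite{Kesten}
\begin{equation}
P^{(1)}_{>N}\le Ce^{-\lambda N},
\label{e:tail}
\end{equation}
with $C\ge1$ and $\lambda>0$ depending on $x$. The number of configurations of
size $n$ grows only exponentially, so $\lambda$ can be taken arbitrarily large
when $x$ is small enough.

The parent magnetization curve is denoted by $m_0(b)$. Its value $m_s$ at
$b\to0^+$ is the apparent saturation value.

\section{\label{s:one}UNFRUSTRATED CLUSTERS}

A connected cluster is unfrustrated if its spins fall into two sets, $A$ and
$B$, such that every bond joins $A$ to $B$. The bonds may have any positive
strengths. All $J_1$ clusters, open chains and even rings are unfrustrated.

For a cluster of $n$ spins, let $E(M)$ and $E'(M)$ be the lowest and the second
lowest eigenvalues of $H$ at fixed $M$. Define
\begin{equation}
b_M=E(M)-E(M-1),\qquad -nS<M\le nS .
\end{equation}
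From here on a subscript on $b$ has this meaning.

\subsection{Steps and the energy gap}

\begin{prop}\label{p:gap}
For an unfrustrated cluster with $n\ge2$, and for $|M|<nS$,
\begin{equation}
0\le b_{M+1}-b_M\le2\,[E'(M)-E(M)].
\label{e:neutral}
\end{equation}
\end{prop}

The proof is in Appendix~\ref{a:gap}. The left-hand inequality is the
convexity of Refs.~\onlinecite{Jiang} and \onlinecite{Wei}. It shows that the
MST's of the cluster are exactly at the fields $b_M$. The right-hand
inequality says that a low excitation at fixed $M$ forces two MST's to be
close.

Suppose that $b_M<b<b_{M+1}$. By convexity, the cheapest excitation of $H-bM$
that changes $M$ costs the smaller of $b-b_M$ and $b_{M+1}-b$. By
Eq.~(\ref{e:neutral}), no excitation at fixed $M$ is cheaper. The gap above
the ground state is therefore exactly
\begin{equation}
\gamma(b)=\min_M|b-b_M| .
\label{e:gamma}
\end{equation}
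This formula also holds beyond saturation, and for a single, whose $b_M$ all
vanish.

\subsection{The first step}

By the Lieb-Mattis theorem,\cite{LM} the ground multiplet of $H$ has the spin
$S_0=S\,|n_A-n_B|$, where $n_A$ and $n_B$ count the spins in $A$ and $B$. The
first MST at a positive field is at $\Delta=E(S_0+1)-E(S_0)$. That theorem
gives $\Delta>0$. Appendix~\ref{a:first} proves a quantitative version.

\begin{prop}\label{p:first}
For every $J_1$ cluster of $n\ge2$ spins,
\begin{equation}
\Delta\ge(100S)^{-n}.
\label{e:first}
\end{equation}
\end{prop}

\subsection{Weakly coupled clusters}

\begin{prop}\label{p:weak}
Consider finitely many clusters $c$, with nondegenerate ground states and gaps
$\gamma_c$. Let $\Omega$ be the product of these ground states. Add Hermitian
terms $V_e$, each acting on one or two clusters, such that for every $c$
\begin{equation}
\sum_{e\ \mathrm{acting\ on}\ c}\|V_e\|\le\kappa\gamma_c,
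\qquad \kappa\le\tfrac1{32}.
\label{e:kappa}
\end{equation}
Then the ground state of the coupled system is nondegenerate, and is not
orthogonal to $\Omega$. Its energy differs from the expectation value in
$\Omega$ by at most $13\kappa\sum_e\|V_e\|$.
\end{prop}

If all terms conserve $M$, the coupled ground state consequently has the same
$M$ as $\Omega$. The added bonds may be frustrating, and they may connect any
number of clusters. The proof, in Appendix~\ref{a:weak}, adapts a known
method\cite{KT,Yarotsky,BDL} to gaps that vary from cluster to cluster.

\section{\label{s:dense}THE MST SPECTRUM}

\subsection{Dense lines}

\begin{theorem}\label{t:dense}
The following statements hold in the $J_1$-$J_2$ and $J_1$-$J_3$ models, for
every $0<x<1$.

(a) For any $S$ and $\eps$, the lines are dense in $0\le b\le8S$, apart from
at most $\lfloor S\rfloor$ intervals that depend only on $S$.

(b) Let $S$ be a half-integer, and let $\eps$ be arbitrary. If
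$0\le b<b+\delta\le2$, then the interval $(b,b+\delta)$ contains a line from a
cluster of at most $C_S/\delta^2$ spins, where $C_S$ depends only on $S$.
In particular,
\begin{equation}
m(b+\delta)-m(b)\ge S^{-1}(xq^8)^{C_S/\delta^2}.
\label{e:lower}
\end{equation}
The same is true if $b$ and $\delta$ are measured in the secondary reduced
field.

(c) Let $\eps$ be below a constant that depends only on $S$. Within the
distance $K\eps/2$ of each pair line $b=2k$, $k=1,\dots,2S$, there is an
interval of length $\eps/2$ in which the lines are dense.
\end{theorem}

The lines are supplied by three families of open chains. Their sites are
listed below, with $j=1,\dots,L$.
\begin{enumerate}
\item Pure-$J_1$ chains: $(j,0)$ in the $J_1$-$J_2$ model, and the staircase
$(\lceil j/2\rceil,\lfloor j/2\rfloor)$ in the $J_1$-$J_3$ model.
\item Pure weak chains: $(j,j)$ and $(2j,0)$, respectively.
\item Chains of $J_1$ pairs joined by weak bonds: $(2j,j),(2j+1,j)$ and
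$(3j,0),(3j+1,0)$, respectively.
\end{enumerate}
In each case only consecutive spins are bonded. The MST's are first located
for the corresponding rings, which are auxiliary systems and need not fit on
the lattice.

\subsection{Spacing of the steps of a ring}

Take a ring of $L$ identical cells, with $L\ge4$ even. Each cell has $\ell=1$
or 2 spins, and adjacent cells are joined by one bond of strength $J$. Then,
for $|M|<L\ell S$,
\begin{equation}
b_{M+1}-b_M\le w\equiv\frac{8\pi^2JS(S+1)}{L}
\label{e:spacing}
\end{equation}
whenever $\ell S-M/L$ is not an integer.

The derivation uses the twist of Lieb, Schultz and Mattis,\cite{LSM,AL} in the
form given by Oshikawa, Yamanaka and Affleck.\cite{OYA} Let $\nu_j$ be the sum
of the integers $S-S_i^z$ over cell $j$, and let
$U=\exp(2\pi i\sum_jj\nu_j/L)$. The lowest state $\phi$ at fixed $M$ is
unique,\cite{LM} so it is an eigenstate of the translation by one cell. This
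translation multiplies $U$ by $\exp[\pm2\pi i(\ell S-M/L)]\ne1$. Hence $U\phi$
and $U^\dagger\phi$ are orthogonal to $\phi$. The mean of their excitation
energies is
\[
-2J\Bigl(1-\cos\frac{2\pi}{L}\Bigr)
\sum\langle S_i^xS_{i'}^x+S_i^yS_{i'}^y\rangle ,
\]
where the sum is over the $L$ bonds between cells. Each expectation value is
at most $S(S+1)$ in magnitude. Thus $E'(M)-E(M)\le w/2$, and
Proposition~\ref{p:gap} gives Eq.~(\ref{e:spacing}).

The twist alone does not exclude a plateau, because the low state could be the
partner of a dimerized ground state. Proposition~\ref{p:gap} removes this
possibility. For example, the case $M=0$ shows that the singlet-triplet gap of
a uniform ring with half-integer $S$ is at most $4\pi^2JS(S+1)/L$.

\subsection{From rings to open chains}

Suppose that every half-open subinterval of length $w$ in $[b-\eta,b+\eta]$
contains an MST of the ring. Cut one bond between cells. The resulting open
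chain has an MST in $(b-\eta,b+\eta)$ provided that
\begin{equation}
\eta^2/w-\eta>4J\Gamma .
\label{e:cut}
\end{equation}

To see this, let $F(b)=\min_M[E(M)-bM]$ for the ring. The slope of $F$ drops by
one at each $b_M$. For $u\le\eta$, at least $2u/w-1$ of the $b_M$ lie within
the distance $u$ of $b$. Integration over $u$ gives
\begin{align*}
&2F(b)-F(b-\eta)-F(b+\eta)\\
&\qquad=\sum_M\max(\eta-|b_M-b|,0)\ge\eta^2/w-\eta .
\end{align*}
By Eq.~(\ref{e:norm}), cutting the bond changes $F$ by a constant and by a
function bounded by $J\Gamma$. The left side therefore changes by at most
$4J\Gamma$, and it stays positive. The ground-state energy of the open chain is
then not linear in the interval, which is the assertion.

For fixed $\eta$, Eq.~(\ref{e:cut}) holds at all large $L$.

\subsection{Proof of Theorem~\ref{t:dense}}

\subsubsection{Part (a)}
Take the uniform ring, $\ell=J=1$. Its MST's with $M\ge0$ run from $b_0\le0$
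to the one-magnon value $b_{LS}=8S$. By Eq.~(\ref{e:spacing}), consecutive
MST's are at most $w$ apart, except possibly when $M=L(S-j)$ with
$j=1,\dots,\lfloor S\rfloor$. Choose a sequence $L\to\infty$ along which the
end points of these exceptional intervals converge. A closed interval in
$[0,8S]$ that avoids the closed limiting intervals meets the conditions of the
preceding subsection at large $L$. It therefore contains a line of a
pure-$J_1$ chain.

\subsubsection{Part (b)}
Gaussian domination\cite{DLS,KLS} states, for the uniform even ring and any
real $\beta$, that the lowest eigenvalue of $H$ is not lowered by adding
\[
\sum_j\bigl[(S_j^z+S_{j+1}^z-\beta)^2-(S_j^z+S_{j+1}^z)^2\bigr].
\]
This term equals $L\beta^2-4\beta M$. The choice $\beta=1$, $M=L/2$ gives
$E(L/2)-E(0)\ge L$. The $b_M$ do not decrease with $M$, so $b_{L/2}\ge2$.

For half-integer $S$, Eq.~(\ref{e:spacing}) applies to all $0\le M<L/2$. The
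MST's of the ring thus cover $[0,2]$ with spacings of at most $w$. With
$\eta=\delta/2\le1$, Eq.~(\ref{e:cut}) holds for every even
\[
L>32\pi^2S(S+1)(1+4\Gamma)/\delta^2 .
\]
The smallest such $L$ is at most $C_S/\delta^2$, and Eq.~(\ref{e:jump}) gives
Eq.~(\ref{e:lower}). The Hamiltonian of a pure weak chain differs only by the
factor $\eps$, which gives the statement for the secondary field.

\subsubsection{Part (c)}
Take the ring of pairs, $\ell=2$ and $J=\eps$, and consider its MST's with
$(k-1)L<M\le kL$. Their spacings are at most $w$. At $b=2k\pm K\eps/2$ an
isolated pair has the gap $K\eps/2$, and its two weak bonds satisfy
Eq.~(\ref{e:kappa}). By Proposition~\ref{p:weak} the ring has $M=kL$ at the
upper field and $M=(k-1)L$ at the lower one. All these MST's therefore lie
between the two fields.

It remains to bound the width $W$ of the group from below. Let $e_k$ be the
exchange energy of a pair whose total spin and $z$ component both equal $k$.
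In this state each spin has the mean value $(0,0,k/2)$. At $b=2k+1$ the pair
has the gap 1, so Proposition~\ref{p:weak} with $\kappa=2\Gamma\eps$ gives
\[
E(kL)\ge L\,(e_k+\eps k^2/2-26\Gamma^2\eps^2)
\]
for $k=0,\dots,2S$. A product state in which the pairs alternate between $k-1$
and $k$ gives
\[
2E(kL-L/2)\le L\,[e_k+e_{k-1}+\eps k(k-1)].
\]
The combination $E(kL)+E(kL-L)-2E(kL-L/2)$ is the sum of the upper $L/2$
fields of the group minus the sum of the lower $L/2$ fields. It is at most
$LW/2$. Hence $W\ge\eps-104\Gamma^2\eps^2$, which exceeds $\eps/2$ for
$\eps<1/(208\Gamma^2)$. A sequence $L\to\infty$ along which the ends of the
group converge completes the proof, as in part (a).

\section{\label{s:lop}LOPSIDED MODELS}

\subsection{Comparison with the parent model}

A $J_1$ cluster $c$, of size $n_c$, will be called resonant at the field $b$ if
one of its MST's is within the distance $2K\eps n_c$ of $b$. The jump at zero
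field, present when $S_0>0$, counts as an MST. Let $P_{\mathrm{res}}(b)$ be the
probability that a spin belongs to a resonant $J_1$ cluster. It is determined
by the lines and the statistics of the parent model.

\begin{theorem}\label{t:compare}
For $x<x_c^{(1)}$, and for all $S$, $b$ and $\eps>0$,
\begin{equation}
|m(b)-m_0(b)|\le3P_{\mathrm{res}}(b).
\label{e:master}
\end{equation}
\end{theorem}

\emph{Proof.} Work in a finite square, in which $N_r$ spins belong to resonant
$J_1$ clusters. Let $H_g$ and $M_g$ refer to the other spins, with all the
bonds among them. Let $M_g^0$ be the value of $M_g$ in the parent ground state
at the field $b$.

If $|b'-b|\le K\eps$, a nonresonant cluster has no MST between $b$ and $b'$,
and Eq.~(\ref{e:gamma}) gives $\gamma_c(b')\ge K\eps n_c$. The weak bonds
acting on it have a total norm of at most $4n_c\eps\Gamma=K\eps n_c/32$. By
Proposition~\ref{p:weak}, the ground state of $H_g-b'M_g$ has $M_g=M_g^0$. The
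two choices $b'=b\pm K\eps$ give the operator inequality
\[
H_g-bM_g\ge F_g+K\eps\,|M_g-M_g^0| ,
\]
where $F_g$ is the lowest eigenvalue of the left side.

The bonds between resonant and nonresonant spins have a total norm
$v\le K\eps N_r/32$. Let $F_r$ be the ground-state energy of the resonant spins
by themselves. The energy of a ground state of the whole square is at most
$F_g+F_r+v$. It is at least
$F_g+F_r-v+K\eps\langle|M_g-M_g^0|\rangle$. Therefore
\[
\langle|M_g-M_g^0|\rangle\le N_r/16 .
\]
The resonant spins change $M$ by at most $2SN_r$. The total deviation of $M$
from its parent value is thus at most $(2S+1/16)N_r\le3SN_r$.

Averaging, and letting the square grow, proves Eq.~(\ref{e:master}) for all but
countably many $b$. The remaining fields follow because $m$ and $m_0$ are right
continuous and $P_{\mathrm{res}}$ is upper semicontinuous. $\square$

\subsection{Plateau and fine structure}

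\begin{theorem}\label{t:lopsided}
Let $x<x_c^{(1)}$, and let $\alpha=\lambda/\ln(100S)$, with $\lambda$ from
Eq.~(\ref{e:tail}). There is a constant $C'$, depending only on $x$ and $S$,
with the following properties.

(a) For all $b>0$ and $\eps>0$,
\begin{equation}
|m(b)-m_s|\le C'\bigl(b^{\alpha}+e^{-\lambda b/(2K\eps)}\bigr).
\label{e:plateau}
\end{equation}

(b) For any field $b^*$ the profile
\[
\mu(t)=\lim_{\eps\to0}m(b^*+t\eps)
\]
exists for all but countably many $t$. For $\pm t>0$,
\begin{equation}
|\mu(t)-m_0(b^*\pm0)|\le C'e^{-\lambda|t|/(2K)}.
\label{e:profile}
\end{equation}
\end{theorem}

\emph{Proof.} (a) Let $N$ be the largest integer that is smaller than both
$b/(2K\eps)$ and $-\ln(2b)/\ln(100S)$. By Proposition~\ref{p:first}, a $J_1$
cluster with $n_c\le N$ has no MST in $(0,2b]$. Its distance from an MST is
then at least $b>2K\eps n_c$, so it is not resonant. It also contributes
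equally to $m_0(b)$ and to $m_s$. Theorem~\ref{t:compare} gives
\[
|m(b)-m_s|\le4P^{(1)}_{>N}\le4Ce^{-\lambda N}.
\]
This is trivially true for $N\le0$ as well. The definition of $N$ yields
Eq.~(\ref{e:plateau}).

(b) By joint concavity, the bounded quotient
$[e(b^*+t\eps,\eps)-e(b^*,0)]/\eps$ is monotonic in $\eps$. It therefore
converges to a concave function of $t$. Its derivative $-Sm(b^*+t\eps)$
converges wherever the limit is differentiable.

Now fix $t\ne0$ and a $J_1$ cluster. For small enough $\eps$ the cluster can be
resonant at $b^*+t\eps$ only if it has an MST at $b^*$ and $n_c\ge|t|/(2K)$.
By dominated convergence, the upper limit of $P_{\mathrm{res}}$ is at most the
probability of this condition on the size. Equations~(\ref{e:master}) and
(\ref{e:tail}) give Eq.~(\ref{e:profile}). $\square$

\subsection{The five features}

The five features of lopsided spectra listed in II take the following form
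when all cluster sizes are included.
\begin{enumerate}
\item The gap is a region of low intensity. By Eq.~(\ref{e:plateau}), the
total rise of $m$ between the fields $t\eps$ and $b>t\eps$ is of order
$b^\alpha+e^{-\lambda t/(2K)}$ at most. For half-integer $S$ it is never empty.
By Theorem~\ref{t:dense}(b), a spectrum truncated at $\nmax$ has no line-free
interval in $[0,2]$ longer than $(C_S/\nmax)^{1/2}$, whatever the value of
$\eps$.
\item The plateau has the height $m_s$ of the parent model. At
$b=2K\eps\ln(1/\eps)$, for example, the deviation is at most of order
$[\eps\ln(1/\eps)]^\alpha$. The exponent $\alpha$ grows without bound as
$x\to0$.
\item As $\eps\to0$, each parent line at $b^*>0$ is replaced by a profile
whose total rise equals the parent jump. The pair lines do split, and their
FS contains a dense band [Theorem~\ref{t:dense}(c)].
\item The FS has a limiting shape on the scale of the secondary reduced field,
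with exponentially small tails.
\item The same holds for the low-field part, which is the case $b^*=0$. Its
profile rises to $m_s$. Because of the dense lines, the separations of order
$J^{(2)}$ found in II can apply only to the stronger lines, here and in the FS.
\end{enumerate}

Three limitations should be noted. First, the constant $K$ is large. At
$S=5/2$ and $\eps=0.028$, the values used in II,
Theorems~\ref{t:compare} and \ref{t:lopsided} give no useful numerical bound,
whereas Theorem~\ref{t:dense}(a) and (b) apply as they stand. Second, the upper
and lower bounds on the intensity in the gap do not match. Third, it is not
decided whether the exceptional intervals of Theorem~\ref{t:dense}(a) contain
lines. For $S=5/2$ there are at most two of them, both at $b\ge2$. For $S=1$
the Haldane gap\cite{Haldane} prevents the argument with chains from reaching
the lowest fields.

\appendix

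\section{\label{a:gap}Proof of Proposition~\ref{p:gap}}

\subsection{Reduction to spin $1/2$}

Replace each spin by $2S$ spins $1/2$. Replace each bond by all $(2S)^2$ bonds,
of the same strength, between the two groups. The new cluster is connected and
unfrustrated. Label its basis states by the set $\sigma$ of up spins, and
include the Marshall sign, a factor $-1$ for each down spin in $A$.

The off-diagonal elements of $H$ are then nonpositive. At each $M$ the lowest
state is unique and has strictly positive components.\cite{LM} It is therefore
symmetric within each group, and belongs to the spin-$S$ subspace. The
replacement leaves $E(M)$ unchanged and cannot increase $E'(M)$. It suffices to
treat spin $1/2$.

\subsection{Stability of the propagator}

A polynomial is called stable if it does not vanish when all its variables have
positive imaginary parts. Three known facts are needed.
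\begin{enumerate}
\item Differentiation, setting a variable to zero, and limits at bounded degree
take stable polynomials to stable polynomials or to zero.\cite{BB}
\item A linear map on polynomials of degree at most one in each $z_i$ does the
same, if it takes $\prod_i(z_i+y_i)$ to a polynomial that is stable in $(z,y)$
(Theorem 1.1 of Ref.~\onlinecite{BB}).
\item A nonzero quadratic form with nonnegative coefficients is stable if and
only if its matrix has exactly one positive eigenvalue (Theorem 5.3 of
Ref.~\onlinecite{COSW}).
\end{enumerate}

Let $G(\sigma,\tau)=\langle\sigma|e^{-tH}|\tau\rangle$, with $t>0$. Then
\begin{equation}
p(z,y)=\sum_{\sigma,\tau}G(\sigma,\tau)
\prod_{i\in\sigma}z_i\prod_{j\notin\tau}y_j
\end{equation}
is stable. This is the mechanism behind Refs.~\onlinecite{Jiang} and
\onlinecite{Wei}; the short argument is included for completeness.

The propagator of a single bond acts linearly on the monomials in the $z_i$.
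Up to a positive factor it takes $(z_1+y_1)(z_2+y_2)$ to
\begin{align*}
e^{-\theta}(z_1z_2+y_1y_2)&+\cosh\theta\,(z_1y_2+z_2y_1)\\
&+\sinh\theta\,(z_1y_1+z_2y_2),
\end{align*}
where $\theta>0$ is the bond strength times the time step. The Hessian of this
form has the eigenvalues $2\cosh\theta$, $0$, $-2\sinh\theta$ and
$-2e^{-\theta}$. By facts 3 and 2, each such propagator preserves stability.
Apply a Trotter product of them to $\prod_i(z_i+y_i)$. The limit is $p$, which
is stable by fact 1.

\subsection{A triangle inequality}

Let $\sigma=\rho\cup\{i\}$ and $\sigma'=\rho\cup\{j\}$ be two distinct
configurations with the given $M$, and let $\rho'=\rho\cup\{i,j\}$. For each
$k\in\rho$, differentiate $p$ with respect to $z_k$ and set $y_k=0$. For each
$k\notin\rho'$, differentiate with respect to $y_k$ and set $z_k=0$. The result
is the stable form
\begin{align*}
&G(\sigma,\sigma)z_iy_j+G(\sigma',\sigma')z_jy_i\\
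&\quad+G(\sigma,\sigma')(z_iy_i+z_jy_j)\\
&\quad+G(\rho',\rho')z_iz_j+G(\rho,\rho)y_iy_j .
\end{align*}
Define nonnegative numbers $X$, $Y$, $Z$ by
\begin{gather*}
X^2=G(\sigma,\sigma)G(\sigma',\sigma'),\qquad Y=G(\sigma,\sigma'),\\
Z^2=G(\rho,\rho)G(\rho',\rho').
\end{gather*}
The determinant of the Hessian is
\[
-(X+Y+Z)(Y+Z-X)(Z+X-Y)(X+Y-Z).
\]
By fact 3 it is not positive. Hence
\begin{equation}
|X-Y|\le Z\le X+Y ,
\label{e:triangle}
\end{equation}
which is the known criterion for such forms in four
variables.\cite{Branden}

\subsection{The limit $t\to\infty$}

Write $E=E(M)$ and $W=b_{M+1}-b_M$. Both $X$ and $Y$ are at most $e^{-tE}$.
Since the lowest states at $M\pm1$ are positive, $Z$ lies between two positive
constant multiples of $e^{-t(E+W/2)}$. The right-hand inequality in
Eq.~(\ref{e:triangle}) gives $W\ge0$. The left-hand inequality gives
\begin{equation}
X^2-Y^2\le Z(X+Y)\le2e^{-t(2E+W/2)}.
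\label{e:minor}
\end{equation}

Let $\phi_0,\phi_1,\dots$ be real orthonormal eigenvectors at the given $M$,
with energies $E_0=E$, $E_1=E'(M)$, and so on. By the Cauchy-Binet formula,
\begin{align*}
X^2-Y^2=\sum_{k<l}&e^{-t(E_k+E_l)}\\
&\times[\phi_k(\sigma)\phi_l(\sigma')-\phi_l(\sigma)\phi_k(\sigma')]^2 .
\end{align*}
The ratio $\phi_1/\phi_0$ is not constant. Any two configurations are linked by
a sequence of exchanges of two spins. The pair $\sigma,\sigma'$ can therefore
be chosen so that the term $k=0$, $l=1$ is nonzero. No term is negative.
Comparison with Eq.~(\ref{e:minor}) as $t\to\infty$ gives $E'(M)-E\ge W/2$.
$\square$

\section{\label{a:first}Proof of Proposition~\ref{p:first}}

The proof uses valence-bond states and their loop overlaps.\cite{LDA} The
comparison of levels through positivity in such a basis follows an idea of
Nachtergaele, Spitzer and Starr.\cite{NSS}

\subsection{Diagrams}

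Make the replacement of Appendix~\ref{a:gap}. There are now $N=2Sn$ spins
$1/2$, each with at most $d=8S$ bonds. Let $|A|\ge|B|$. Up to a constant,
$-H=\sum_e\Pi_e$, where $\Pi_e$ is twice the singlet projector of the bond $e$.

A diagram $D$ is a set of disjoint pairs $(i,j)$, with $i\in A$ and $j\in B$.
The pairs need not be bonds. Unpaired sites are called free. In the state
$|D\rangle$ each pair is in the state
$\uparrow_i\downarrow_j-\downarrow_i\uparrow_j$, and each free spin is up. With
the Marshall sign, all components of $|D\rangle$ are 0 or 1. For $e=(i,j)$,
direct calculation gives three cases.
\begin{enumerate}
\item If $e\in D$, then $\Pi_e|D\rangle=2|D\rangle$. Set $D^e=D$.
\item If $i$ and $j$ are both free, then $\Pi_e|D\rangle=0$. The bond is said
to annihilate $D$.
\item Otherwise $\Pi_e|D\rangle=|D^e\rangle$. In $D^e$ the sites $i$ and $j$
are paired. Their former partners are paired with each other; if there is only
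one former partner, it becomes free.
\end{enumerate}

Let $\mathcal D_0$ consist of the diagrams with no free site in $B$, and
$\mathcal D_1$ of those with exactly one. They have $M=S_0$ and $M=S_0+1$. On
each set the three rules define a nonnegative matrix for $\sum_e\Pi_e$. Choose
nonnegative eigenvectors $\chi$ and $\psi$ of these matrices, with eigenvalues
$g_0$ and $g_1$. The states $\phi=\sum\chi(D)|D\rangle$ and
$\sum\psi(D)|D\rangle$ are nonzero eigenstates of $H$ with nonnegative
components. They are thus the lowest states at their values of $M$, and
\[
\Delta=g_0-g_1 .
\]
Linear independence of the diagrams is not needed.

Two superposed diagrams of $\mathcal D_0$ form closed loops, and paths with
both ends in $A$. Their overlap is $2^{\#\mathrm{loops}}$. The reconnection in
rule 3 changes the number of loops by at most one. Hence, for
$D\in\mathcal D_0$ and every bond,
\begin{equation}
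\tfrac12\langle\phi|D\rangle\le\langle\phi|\Pi_e|D\rangle
\le2\langle\phi|D\rangle .
\label{e:rates}
\end{equation}

\subsection{The step as an annihilation rate}

For $D\in\mathcal D_1$ and a free site $i\in A$, let $D+i\in\mathcal D_0$ be
obtained by pairing $i$ with the free site of $B$. With sums over these $i$,
define
\[
f(D)=\sum_i\langle\phi|D+i\rangle,\quad
r_e(D)=\frac{\sum_i\langle\phi|\Pi_e|D+i\rangle}{f(D)} .
\]
Then $\sum_er_e(D)=g_0$, and $1/2\le r_e\le2$ by Eq.~(\ref{e:rates}).

If $e$ does not annihilate $D$, it maps the diagrams $D+i$ one-to-one onto the
diagrams $D^e+i'$. Here $i'=i$ unless $e$ touches $i$, and in that case $i'$ is
the newly freed site. Thus $r_e(D)f(D)$ equals $2f(D^e)$ under rule 1, and
$f(D^e)$ under rule 3.

Let $P(D)$ be the probability distribution proportional to $\psi(D)f(D)$. The
eigenvalue equation for $\psi$ becomes
\[
\sum_{D,e:\,D^e=D'}P(D)\,r_e(D)=g_1P(D').
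\]
Regard $P(D)r_e(D)$ as a flow. Sum this equation over $D'$ in a set $X$, and
subtract it from $\sum_{D\in X,e}P(D)r_e(D)=g_0P(X)$. The result is
\begin{equation}
\Delta\,P(X)=\mathrm{out}(X)-\mathrm{in}(X).
\label{e:flow}
\end{equation}
Here $\mathrm{in}(X)$ is the flow entering $X$ from outside, and
$\mathrm{out}(X)$ is the flow from $X$ that leaves it or is annihilated.

Let $X_*$ be the set of diagrams that some bond annihilates. The choice
$X=\mathcal D_1$ gives $\Delta\ge P(X_*)/2\ge0$. It follows that
$\mathrm{in}(X)\le\mathrm{out}(X)$ for every $X$.

\subsection{Bringing two free spins together}

Every diagram of $\mathcal D_1$ has a free site in $A$ and one in $B$. Some
sites $i\in A$ and $j_0\in B$ are therefore both free with probability at least
$1/(|A||B|)\ge4/N^2$. Join them by a shortest path
$j_0,i_1,j_1,\dots,j_{k-1},i_k=i$. Its length is $2k-1\le n-1$. Let $X_l$ be
the set of diagrams in which $j_l$ and $i$ are free. Then
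$X_{k-1}\subset X_*$.

For $l\le k-2$, let $Y_l$ be the subset of $X_l$ in which $(i_{l+1},j_{l+1})$
is a pair. The bond $(i_{l+1},j_{l+1})$ takes every diagram of
$X_l\setminus(X_*\cup Y_l)$ into $Y_l$. Only the bonds at the four sites that
define $Y_l$ contribute to $\mathrm{out}(Y_l)$. Hence
\[
\tfrac12P\bigl(X_l\setminus(X_*\cup Y_l)\bigr)\le8d\,P(Y_l).
\]
Next, the bond $(i_{l+1},j_l)$ takes $Y_l$ into the disjoint set $X_{l+1}$,
which is defined by two sites. Hence
\[
\tfrac12P(Y_l)\le4d\,P(X_{l+1}).
\]
Together these inequalities give
\[
P(X_l)\le P(X_*)+R\,P(X_{l+1}),
\]
with $R=8d(16d+1)\le(96S)^2$. Iteration yields $4/N^2\le2R^{k-1}P(X_*)$, so
that
\[
\Delta\ge N^{-2}R^{1-k}\ge(48/n)^2(96S)^{-n}.
\]
Finally, $(25/24)^n\ge n(n-1)/1152\ge(n/48)^2$ for $n\ge2$, which gives
Eq.~(\ref{e:first}). $\square$

\section{\label{a:weak}Proof of Proposition~\ref{p:weak}}

\subsection{Notation}

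Let $H_0$ be the sum of the cluster Hamiltonians, shifted so that
$H_0\Omega=0$, and let $\mathcal H=H_0+\sum_eV_e$. Any vector decomposes as
$u=\sum_Iu_I$. In $u_I$ the clusters in the set $I$ are orthogonal to their
ground states, and all others are in their ground states. On such vectors
$H_0\ge\gamma_I\equiv\sum_{c\in I}\gamma_c$.

Let $\hat u_I$ be the operator on the clusters in $I$ that takes their joint
ground state to the excited factor of $u_I$, and annihilates all states
orthogonal to that ground state. Set $\hat u=\sum_I\hat u_I$. All these
operators commute, since a product vanishes when the two sets overlap.

In the norm $\|u\|_1=\sum_I\|u_I\|$, the operator $\hat u$ is bounded by
$\|u\|_1$. The operator $V_e$ is bounded by $2\|V_e\|$, because it splits $u_I$
into at most four orthogonal components. By Eq.~(\ref{e:kappa}), the terms
that act on some cluster of $I$ have $\sum\|V_e\|\le\kappa\gamma_I$.

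\subsection{Construction of an eigenstate}

The eigenstate is sought in the form\cite{KT,Yarotsky,BDL} $e^{\hat v}\Omega$,
with $v_\emptyset=0$. Let $r=16\kappa/3\le1/6$, and restrict $v$ to the compact
convex set
\begin{equation}
\sum_{I\ni c}\gamma_I\|v_I\|\le r\gamma_c\quad\text{for every }c .
\label{e:ball}
\end{equation}
Write $\tilde V_e=e^{-\hat v}V_ee^{\hat v}$. Only the $v_I$ whose sets meet $e$
enter $\tilde V_e$, and their norms add up to at most $2r$. Hence $\tilde V_e$
is bounded by $2e^{4r}\|V_e\|$ in the norm $\|\cdot\|_1$.

Since $e^{-\hat v}H_0e^{\hat v}=H_0+\widehat{H_0v}$, the state
$e^{\hat v}\Omega$ is an eigenstate if
\begin{equation}
v_I=-H_0^{-1}\sum_e(\tilde V_e\Omega)_I\quad\text{for all }I\ne\emptyset .
\label{e:fixed}
\end{equation}
Fix a cluster $c$, and consider $\sum_e\sum_{I\ni c}\|(\tilde V_e\Omega)_I\|$.
The terms $e$ that act on $c$ contribute at most $2\kappa e^{4r}\gamma_c$.

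For any other $e$, the cluster $c$ can be excited only by a factor $\hat v_I$
whose set contains $c$ and meets $e$. Let $s_e$ be the sum of these $\|v_I\|$.
Expansion of the two exponentials bounds the contribution of $e$ by
$4e^{4r}\|V_e\|s_e$. Moreover,
\[
\sum_e\|V_e\|s_e\le\kappa\sum_{I\ni c}\gamma_I\|v_I\|\le\kappa r\gamma_c .
\]
The total is at most $2\kappa e^{4r}(1+2r)\gamma_c\le r\gamma_c$. The right
side of Eq.~(\ref{e:fixed}) therefore maps the set (\ref{e:ball}) continuously
into itself, and Brouwer's theorem provides a solution.

The eigenstate has the overlap 1 with $\Omega$. Its energy is
$\mathcal E=\sum_e\langle\Omega|\tilde V_e|\Omega\rangle$. Because
$\langle\Omega|\hat v_I=0$, each term differs from
$\langle\Omega|V_e|\Omega\rangle$ by at most
$(e^{2r}-1)\|V_e\|\le13\kappa\|V_e\|$.

\subsection{The eigenstate is the ground state}

The operator $\tilde H=e^{-\hat v}(\mathcal H-\mathcal E)e^{\hat v}$
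annihilates $\Omega$. Therefore
\[
\tilde Hu_I=[\tilde H,\hat u_I]\Omega
=H_0u_I+\sum_{e\ \mathrm{meeting}\ I}[\tilde V_e,\hat u_I]\Omega .
\]
The last sum is bounded in the norm $\|\cdot\|_1$ by
$4\kappa e^{4r}\gamma_I\|u_I\|\le\gamma_I\|u_I\|/4$. Suppose that
$\tilde Hu=\omega u$ with $\omega\le0$. The components with $I\ne\emptyset$
then satisfy
\[
\sum\gamma_I\|u_I\|\le\sum\|(H_0-\omega)u_I\|
\le\tfrac14\sum\gamma_I\|u_I\| .
\]
Hence $u$ is a multiple of $\Omega$. Since $\tilde H$ is similar to the
Hermitian operator $\mathcal H-\mathcal E$, the energy $\mathcal E$ is the
lowest eigenvalue, and it is nondegenerate. $\square$

\end{document}
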